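\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\type}{mtype}
\DeclareMathOperator{\td}{td}

\title{Linear Resolutions and the Type Defect via the Koszul Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dao and Schweig proved sharp lower bounds for the Betti numbers of an ideal with linear resolution and determined when they are attained. We derive both the bounds and the cases of equality from a one-line recursion for Koszul homology. The proof applies directly to every homogeneous ideal with linear resolution, over any field. It uses no Alexander duality, generic initial ideals, or Boij--S\"oderberg theory. We also prove their theorem on the type defect of a simplicial complex without the Evans--Griffith Syzygy Theorem or Dirac's theorem.
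\end{abstract}

\maketitle

\section{Introduction}

Let $S=k[x_1,\dots,x_n]$ be a standard graded polynomial ring over a field, and let $I$ be a homogeneous ideal of codimension $c$. Write $b_j(S/I)=\dim_k\Tor_j^S(S/I,k)$. In \cite{DS}, Dao and Schweig showed that small values of these numbers, and of $b_c$ in particular, force strong structure on $S/I$. The aim of this note is to prove the two theorems of their introduction from elementary properties of the Koszul complex.

Let $\Delta$ be a simplicial complex of dimension $d-1$ with $n$ vertices. Its Stanley--Reisner ring $k[\Delta]=S/I_\Delta$ has codimension $c=n-d$.

\begin{definition}[\cite{DS}]
The \emph{modified type} and the \emph{type defect} of $\Delta$ are
\[
\type(\Delta)=\dim_k\Tor_c^S(k[\Delta],k)_{>c},\qquad \td(\Delta)=\type(\Delta)-c.
\]
\end{definition}

If $\Delta$ is not a simplex, then $\type(\Delta)=b_c(k[\Delta])$, because $c\geq1$ and $I_\Delta$ contains no linear form.

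\begin{theorem}[{\cite[Theorem 1.2]{DS}}]\label{type}
The type defect has the following properties.
\begin{enumerate}
\item Every complex with $\td(\Delta)\leq0$ is Cohen--Macaulay over $k$.
\item A graph is chordal exactly when all of its induced subgraphs have nonnegative type defect.
\item Let $\Delta=\Delta_1\cup\Delta_2$, where $\Delta_1$ and $\Delta_2$ are Cohen--Macaulay of dimension $d-1$ and meet in a simplex with $\ell$ vertices. Then
\[
\td(\Delta)=\td(\Delta_1)+\td(\Delta_2)-d+\ell+\binom{n-\ell}{n-d+1}.
\]
For $\ell\geq d-1$ this reduces to $\td(\Delta)=\td(\Delta_1)+\td(\Delta_2)$.
\end{enumerate}
\end{theorem}

Our main concern is the second theorem. A nonzero proper ideal $I$ has an \emph{$s$-linear resolution} if $\Tor_j^S(S/I,k)$ is concentrated in degree $s+j-1$ for every $j\geq1$.

\begin{theorem}[{cf.\ \cite[Theorems 1.3 and 4.5]{DS}}]\label{main}
If $I$ has codimension $c$ and an $s$-linear resolution, then
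\begin{equation}\label{bound}
b_j(S/I)\geq\binom{s+j-2}{j-1}\sum_{i=j-1}^{c-1}\binom{s+i-1}{s+j-2}\qquad(1\leq j\leq c).
\end{equation}
Moreover, these conditions are equivalent:
\begin{enumerate}
\item At least one of the inequalities \eqref{bound} is an equality.
\item $S/I$ is Cohen--Macaulay.
\item The multiplicity of $S/I$ is $\binom{s+c-1}{c}$.
\item The minimal number of generators of $I$ is $\binom{s+c-1}{s}$.
\end{enumerate}
\end{theorem}

For $I=I_\Delta$, the multiplicity counts the facets of size $n-c$, and the minimal generators are the minimal non-faces. This gives the conditions as they appear in \cite{DS}.

The earlier approaches that we know each pass through a substantial theorem. The proof in \cite{DS} takes the Alexander dual, applies both the Cohen--Macaulay criterion and the Betti number formula of Eagon and Reiner \cite{ER}, and then studies an Artinian reduction. For ideals that are not square-free it also needs generic initial ideals and stretching. One can instead combine generic initial ideals with the Eliahou--Kervaire resolution, as is done for related bounds in \cite{HHMT}, or use Boij--S\"oderberg decompositions, as in \cite[Section 3]{SHS}.

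Here we delete $c$ variables from the Koszul complex of $S/I$, one at a time. For degree reasons each deletion changes the homology in an explicit way, and these changes add up to the right side of \eqref{bound}. The higher homology that remains vanishes exactly when $S/I$ is Cohen--Macaulay.

The tools are not new. Ahn and Kwak \cite{AK} used the same exact sequence to follow linear syzygies under projection. Conca, Herzog and Hibi \cite[Section 1]{CHH} used it, with generic linear forms, to express Betti numbers through annihilator numbers, and our recursion is of their kind. The equivalence of (2) and (3) is close to the degree bound of Cuong and Kwak \cite[Theorem 1.1]{CK}. Our contribution is to observe that stopping the recursion at a system of parameters yields all of Theorem \ref{main} at once. No result of these papers is assumed.

Section \ref{background} recalls the textbook facts we need and proves parts (1) and (3) of Theorem \ref{type}. Section \ref{graphs} treats chordal graphs. Section \ref{linear} proves Theorem \ref{main} and can be read immediately after Observation \ref{free}.

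\section{Background and preliminary results}\label{background}

We write $\dim$ for $\dim_k$ and refer to \cite{BH} for standard material.

Let $R=S/I$ and let $\mathbf y$ be a list of distinct variables. The $j$th term of the Koszul complex of $\mathbf y$ on $R$ is a sum of copies of $R(-j)$. Its homology $H_j(\mathbf y;R)=\Tor_j^{k[\mathbf y]}(R,k)$ is a graded $S$-module, and $H_j(\mathbf y;S)=0$ for $j\geq1$. If $x$ is another variable and $H_j=H_j(\mathbf y;R)$, the Koszul long exact sequence \cite[Corollary 1.6.13]{BH} breaks into exact sequences
\begin{equation}\label{koszul}
0\to H_{j+1}/xH_{j+1}\to H_{j+1}(x,\mathbf y;R)\to(0:_{H_j}x)(-1)\to0.
\end{equation}

Suppose $k$ is infinite. By Noether normalization \cite[Theorem 1.5.17]{BH}, after a linear change of coordinates $R$ is a finitely generated module over $A=k[x_{c+1},\dots,x_n]$. Its rank over $A$ is its multiplicity $e(R)$.

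\begin{observation}\label{free}
Each of the following is equivalent to $R$ being free over $A$:
\begin{enumerate}
\item[(a)] $R$ is Cohen--Macaulay;
\item[(b)] $\Tor_1^A(R,k)=0$;
\item[(c)] $e(R)=\dim(R\otimes_Ak)$.
\end{enumerate}
For (a) this is the Auslander--Buchsbaum formula. For the others, let $N$ be the kernel of a minimal graded free cover of $R$ over $A$. Then (b) says that $N$ has no generators, and (c) says that the torsion-free module $N$ has rank zero.
\end{observation}

We turn to the type defect. Part (1) of Theorem \ref{type} is deduced in \cite{DS} from the Syzygy Theorem, and it also follows from the multigraded bounds of \cite{BR}. The proof below borrows the order ideal idea of Evans and Griffith \cite{EG}. For monomial ideals that idea requires only a Koszul complex.

\begin{proof}[Proof of Theorem \ref{type}(1)]
Suppose $\Delta$ is not Cohen--Macaulay, and hence not a simplex. Let $F$ be the minimal $\mathbb Z^n$-graded free resolution of $k[\Delta]$, with homogeneous bases. Then $F_{c+1}$ is nonzero, so it has a basis element $u$. Each of the $b_c$ coordinates of $\partial u$ is a scalar multiple of a nonconstant monomial. They therefore all lie in an ideal $\mathfrak p$ generated by at most $b_c$ variables.

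In $F/\mathfrak pF$ the element $u$ is a cycle, and by minimality it is not a boundary. Thus $\Tor_{c+1}^S(k[\Delta],S/\mathfrak p)\neq0$. Since $S/\mathfrak p$ has a Koszul resolution of length at most $b_c$, we get $b_c\geq c+1$, that is, $\td(\Delta)>0$.
\end{proof}

The gluing argument is that of \cite[Theorem 2.9]{DS}. We claim no simplification of it, and include it to keep the note self-contained.

\begin{proof}[Proof of Theorem \ref{type}(3)]
Let $c_i$ be the codimension of $\Delta_i$ on its own vertex set, so that $c=c_1+c_2+d-\ell$. The $c-c_i$ variables outside $\Delta_i$ act as zero on $k[\Delta_i]$. Adjoining them tensors the Koszul homology with an exterior algebra on $c-c_i$ generators. As $\Delta_i$ is Cohen--Macaulay, it follows that
\[
\Tor_{c+1}^S(k[\Delta_i],k)=0,\qquad \dim\Tor_c^S(k[\Delta_i],k)_{>c}=\type(\Delta_i).
\]
For the simplex $E=\Delta_1\cap\Delta_2$, the space $\Tor_j^S(k[E],k)$ lies in degree $j$ and has dimension $\binom{n-\ell}{j}$. Now apply $\Tor^S(-,k)$ to
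\[
0\to k[\Delta]\to k[\Delta_1]\oplus k[\Delta_2]\to k[E]\to0
\]
and keep only the degrees greater than $c$. This gives
\[
\type(\Delta)=\binom{n-\ell}{c+1}+\type(\Delta_1)+\type(\Delta_2).
\]
Subtracting $c$ proves the formula. For $\ell=d-1$ or $\ell=d$, the binomial coefficient equals $d-\ell$.
\end{proof}

\section{Chordal graphs}\label{graphs}

Recall that a graph is chordal if all of its induced cycles are triangles. We use Hochster's formula \cite[Theorem 5.5.1]{BH}:
\[
\dim\Tor_i^S(k[\Delta],k)_j=\sum_{|W|=j}\dim\tilde H_{j-i-1}(\Delta|_W;k).
\]

\begin{observation}\label{graphfacts}
For a graph $G$ with $n\geq2$ vertices and $m$ edges, the formula gives $b_{n-1}(k[G])=\dim\tilde H_0(G)$. If $m=0$, then $c=n-1$ and $\td(G)=0$. If $m>0$, then $c=n-2$, so $G$ is Cohen--Macaulay exactly when it is connected, and
\[
\type(G)=\dim\tilde H_1(G)+\sum_v\dim\tilde H_0(G-v).
\]
When $G$ is $2$-connected the sum vanishes, and $\td(G)=m-2n+3$.
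\end{observation}

\begin{proof}[Proof of Theorem \ref{type}(2)]
An induced cycle of length $q\geq4$ has type defect $3-q<0$. Since chordality passes to induced subgraphs, it remains to show that $\td(G)\geq0$ for chordal $G$. We induct on $n$.

Simplices and edgeless graphs have type defect zero. A disconnected graph with an edge has positive type defect by part (1). A connected graph with a cut vertex consists of two smaller connected induced subgraphs glued at that vertex, so part (3) and induction apply. We may therefore assume that $G$ is $2$-connected, and must show that $m\geq2n-3$.

Let $G|_W$ be connected, with $2\leq|W|<n$. Some $w\in W$ has a neighbor outside $W$, and $w$ also has a neighbor inside $W$. Take a shortest path in $G-w$ from a neighbor of $w$ inside $W$ to one outside $W$. Together with $w$ it forms an induced cycle, which must be a triangle. Hence some vertex outside $W$ has two neighbors in $W$. Starting from an edge and adding such vertices one at a time gives $m\geq1+2(n-2)$.
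\end{proof}

\section{Ideals with linear resolution}\label{linear}

\begin{proof}[Proof of Theorem \ref{main}]
Extending $k$ changes nothing in the statement, so we may assume that $R=S/I$ is finite over $A=k[x_{c+1},\dots,x_n]$. For $0\leq r\leq c$ put
\[
H_j^r=H_j(x_{r+1},\dots,x_n;R),\qquad P_r=\sum_{j\geq1}(\dim H_j^r)\,t^{j-1}.
\]
These spaces are finite-dimensional, because $R$ is finite over $k[x_{r+1},\dots,x_n]$. At the two ends we have $H_j^0=\Tor_j^S(R,k)$ and $H_j^c=\Tor_j^A(R,k)$.

We claim that $H_j^r$ vanishes above degree $s+j-1$ for all $j\geq0$. For $r=0$ this follows from the hypothesis. For $r\geq1$, suppose $H_j^r$ is nonzero with top degree $m$. Its elements of degree $m$ are killed by $x_r$, so \eqref{koszul} shows that $H_{j+1}^{r-1}$ is nonzero in degree $m+1$. By induction on $r$ we get $m+1\leq s+j$, as claimed.

On the other hand, $R$ and $S$ agree below degree $s$. So $H_0^r$ agrees there with $k[x_1,\dots,x_r]$. Likewise, for $j\geq1$ the part of $H_j^r$ below degree $s+j-1$ is computed from $R_{<s}=S_{<s}$, and is therefore zero. Thus
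\[
H_0^r=k[x_1,\dots,x_r]/(x_1,\dots,x_r)^s,
\]
and each $H_j^r$ with $j\geq1$ lives in a single degree.

Let $1\leq r\leq c$. Then $x_r$ kills $H_j^r$ for $j\geq1$. Its kernel on $H_0^r$ is the space of forms of degree $s-1$, which has dimension $\binom{s+r-2}{r-1}$. Taking dimensions in \eqref{koszul} gives the recursion
\[
P_{r-1}=\binom{s+r-2}{r-1}+(1+t)P_r.
\]
Applying it $c$ times, we obtain
\begin{equation}\label{identity}
\sum_{j\geq1}b_j(R)\,t^{j-1}=\sum_{i=0}^{c-1}\binom{s+i-1}{i}(1+t)^i+(1+t)^cP_c.
\end{equation}
The coefficient of $t^{j-1}$ in the sum over $i$ is the right side of \eqref{bound}, since
\[
\binom{s+i-1}{i}\binom{i}{j-1}=\binom{s+j-2}{j-1}\binom{s+i-1}{s+j-2}.
\]
As $P_c$ has nonnegative coefficients, \eqref{bound} follows.

For the equivalences we use Observation \ref{free}. If $R$ is Cohen--Macaulay, it is free over $A$, so $P_c=0$ and every inequality is an equality. Otherwise $P_c$ has constant term $\dim\Tor_1^A(R,k)\geq1$, so $b_j(R)$ exceeds its bound by at least $\binom{c}{j-1}>0$. This proves (1)$\Leftrightarrow$(2). It also proves (2)$\Leftrightarrow$(4), because the bound for $j=1$ is $\sum_{i=0}^{c-1}\binom{s+i-1}{s-1}=\binom{s+c-1}{s}$. Finally, $R\otimes_Ak=H_0^c$ has dimension $\binom{s+c-1}{c}$, which gives (2)$\Leftrightarrow$(3).
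\end{proof}

\begin{example}
Two disjoint edges have $I_\Delta=(xz,xw,yz,yw)$, with $s=c=2$. Over $A=k[x+z,y+w]$ the ring $k[\Delta]$ has rank two. It is generated by $1,x,y$, subject to the single relation $(y+w)x=(x+z)y$. So $P_2=1$, and \eqref{identity} reads
\[
4+4t+t^2=(3+2t)+(1+t)^2.
\]
\end{example}

\begin{remark}
Suppose $I_\Delta$ has an $s$-linear resolution, so that $s\geq2$. Taking $j=c$ in Theorem \ref{main} gives
\[
\td(\Delta)\geq\binom{s+c-2}{c-1}-c\geq0.
\]
Hence $\td(\Delta)=0$ exactly when $\Delta$ is Cohen--Macaulay and either $s=2$ or $c=1$. The case $c=1$, which includes the boundary of a triangle, should be added to the classification in \cite[Corollary 1.4]{DS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} J.~Ahn and S.~Kwak, \emph{Graded mapping cone theorem, multisecants and syzygies}, J. Algebra \textbf{331} (2011); arXiv:0804.3757.

\bibitem{BR} M.~Brun and T.~R\"omer, \emph{Betti numbers of $\mathbb Z^n$-graded modules}, Comm. Algebra \textbf{32} (2004), 4589--4599.

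\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CHH} A.~Conca, J.~Herzog and T.~Hibi, \emph{Rigid resolutions and big Betti numbers}, Comment. Math. Helv. \textbf{79} (2004); arXiv:math/0306236.

\bibitem{CK} D.~T.~Cuong and S.~Kwak, \emph{The reduction number and degree bound of projective subschemes}, arXiv:1811.08386.

\bibitem{DS} H.~Dao and J.~Schweig, \emph{The type defect of a simplicial complex}, arXiv:1704.01243.

\bibitem{SHS} W.~A.~da~Silva, S.~H.~Hassanzadeh and A.~Simis, \emph{Bounds for the degree and Betti sequences along a graded resolution}, arXiv:2201.09994.

\bibitem{ER} J.~A.~Eagon and V.~Reiner, \emph{Resolutions of Stanley--Reisner rings and Alexander duality}, J. Pure Appl. Algebra \textbf{130} (1998), 265--275.

\bibitem{EG} E.~G.~Evans and P.~Griffith, \emph{The syzygy problem}, Ann. of Math. (2) \textbf{114} (1981), 323--333.

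\bibitem{HHMT} J.~Herzog, T.~Hibi, S.~Murai and Y.~Takayama, \emph{Componentwise linear ideals with minimal or maximal Betti numbers}, Ark. Mat. \textbf{46} (2008), 69--75.

\end{thebibliography}

\end{document}
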